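\documentclass[11pt]{article}

\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetArgSty{textnormal}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\htc}{h_{\mathrm{tc}}}
\newcommand{\Search}{\textnormal{\textsc{Search}}}

\begin{document}

\title{A Short Proof of the Fixed-Parameter Tractability of Tree-Child
  Hybridization for Multiple Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
  We give a short proof of the theorem of van Iersel, Janssen, Jones, Murakami
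  and Zeh that, for $t$ binary trees on $n$ taxa, $O((8k)^k nt \lg t + nt \lg
  nt)$ time suffices to decide whether the tree-child hybridization number is
  at most $k$ and, if so, to find an optimal cherry picking sequence.
  The central step is a bound of $4k$ on the number of cherries the algorithm
  branches on.
  It was originally proved by embedding modified trees into a network.
  We read it off the sequence itself: the number of cherries not shared by all
  trees ends at zero, drops at most $2k$ times, and never drops by more than
  two.
  Our analysis also removes the factor $\lg t$ from the running time.
\end{abstract}

\section{Introduction}

Different genes of the same species can have different evolutionary trees, for
example because of hybridization or lateral gene transfer.
A phylogenetic network explains such trees simultaneously by letting lineages
merge at \emph{reticulations}.
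The \textsc{Hybridization Number} problem asks how few reticulation events
suffice for a given collection of trees.

For two binary trees, the problem is already NP-hard~\cite{BS07}, but its
description by agreement forests~\cite{BGMS05} has led to fast fixed-parameter
algorithms~\cite{WBZ13}.
For more trees, \emph{cherry picking sequences} take the place of agreement
forests.
They were introduced for temporal networks~\cite{HLS13}, adapted to tree-child
networks by Linz and Semple~\cite{LS19}, and recently extended to orchard
networks~\cite{BLS26}.
Van Iersel, Janssen, Jones, Murakami and Zeh~\cite[Theorem~3]{IJJMZ} used the
characterization of Linz and Semple to solve the tree-child version of the
problem in $O((8k)^k nt \lg t + nt \lg nt)$ time, for $t$ binary trees, $n$
taxa and reticulation number at most $k$.
Their algorithm picks ``trivial'' cherries greedily, gives up if more than $4k$
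cherries remain, and otherwise branches on all of them.

Most of their proof is spent on justifying the first two rules.
To justify the greedy rule, they move a trivial cherry forward in a sequence
one position at a time~\cite[Section~3.1]{IJJMZ}.
To justify the threshold $4k$, they embed the trees into an optimal network
and, through five claims about these embeddings, charge at most two cherries to
each reticulation edge~\cite[Lemma~10]{IJJMZ}.
That argument requires all trees to have the same leaves, which is no longer
true once the algorithm has branched.
A further step therefore reattaches the missing leaves and constructs a new
sequence for the enlarged trees~\cite[Lemma~11]{IJJMZ}.
The extension of the algorithm to network inputs~\cite{JJM19} relies on the
same two lemmas.
The cherry lower bound of Wu and Zhang~\cite{WZ23} is also obtained by
assigning cherries to reticulation edges.

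Our contribution is a simpler analysis of what is essentially the same
algorithm.
The main new step is to follow, along a sequence, the number of cherries that
occur in some but not all trees.
This gives the bound $4k$ in two paragraphs.
No network is involved, and it does not matter whether the trees have the same
leaves.
For the greedy rule, we keep two ideas from~\cite[Lemmas~6 and~7]{IJJMZ},
namely exchanging the labels of a common cherry and comparing a tree with its
restrictions, but we use them in a single pass over the sequence, without
reordering it.
As in~\cite{IJJMZ}, the starting point is the theorem of Linz and Semple.
No other result is assumed.

Section~\ref{sec:prelim} fixes the terminology.
Section~\ref{sec:algorithm} contains the algorithm and its analysis, and
Section~\ref{sec:conclusion} comments on the limits of the argument.

\section{Preliminaries and Definitions}
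\label{sec:prelim}

\subsection{Trees, Networks and Tree-Child Hybridization}

Let $X$ be a set of $n \ge 1$ taxa.
A \emph{network} on $X$ is a directed acyclic graph with a single root, of
out-degree~$2$, whose leaves have in-degree~$1$ and are identified with the
taxa in $X$.
Each remaining node either has in-degree~$1$ and out-degree~$2$ or is a
\emph{reticulation}, with in-degree at least~$2$ and out-degree~$1$.
A single leaf also counts as a network.
The \emph{reticulation number} is the sum of $\operatorname{indeg}(v) - 1$ over
all reticulations $v$.
A network is \emph{tree-child} if each non-leaf node has a child that is not a
reticulation.

A \emph{tree} is a network without reticulations, so all trees are rooted and
binary.
An \emph{$X$-tree} is a tree on $X$.
The \emph{restriction} of a tree to a non-empty set of its leaves is the
smallest subtree connecting them, with nodes that have only one child
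suppressed.
A network \emph{displays} a tree if it contains a subdivision of that tree.

Throughout, the input is a collection $\T = (T_1, \dots, T_t)$ of $X$-trees and
an integer $k \ge 0$.
The \emph{tree-child hybridization number} $\htc(\T)$ is the least reticulation
number of a tree-child network on $X$ that displays every $T_i$.
We write $\lg$ for $\log_2$ and let $0^0 = 1$.

\subsection{Cherry Picking Sequences}

A \emph{cherry} of a tree is a set $\{x,y\}$ of two sibling leaves.
To \emph{pick} the ordered pair $(x,y)$ in a tree that has this cherry is to
replace the two leaves and their parent by the single leaf $y$.
The result is the restriction to the leaves other than $x$.
In a tree without this cherry, picking $(x,y)$ does nothing.
The following is immediate; a similar observation is used in~\cite{DL17}.

\begin{obs}
  \label{obs:local}
  Picking $(x,y)$ in a tree destroys no cherry other than $\{x,y\}$, and any
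  cherry it creates contains $y$.
\end{obs}

A \emph{tree-child (cherry picking) sequence for $\T$} is a sequence
\[
  S = \langle (x_1,y_1), \dots, (x_r,y_r), (z,-) \rangle
\]
such that picking $(x_1,y_1), \dots, (x_r,y_r)$ in this order reduces every
$T_i$ to the single leaf $z$, and
\begin{equation}
  \label{eq:tc}
  y_j \notin \{x_1, \dots, x_{j-1}\} \qquad \text{for all } 1 \le j \le r.
\end{equation}
Its \emph{weight} is $w(S) = r + 1 - n$.

\begin{thm}[Linz and Semple {\cite[Theorem~2.1]{LS19}}]
  \label{thm:LS}
  The minimum weight of a tree-child sequence for $\T$ equals $\htc(\T)$.
\end{thm}

\subsection{Free and Paid Moves}

It is convenient to express condition~\eqref{eq:tc} in terms of the current
trees.
A \emph{state} is a tuple $\U = (U_1, \dots, U_t)$ in which each $U_i$ is a
restriction of $T_i$.
For a sequence $P$ of pairs, $\U/P$ is the state obtained by picking these
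pairs, in order, in every tree.
Concatenation is written $P \circ Q$.
\begin{itemize}[noitemsep]
  \item A taxon is \emph{intact} in $\U$ if it belongs to all $t$ trees.
  \item A \emph{cherry of $\U$} is a set $\{x,y\}$ that is a cherry of at least
    one $U_i$.
    It is \emph{common} if it is a cherry of every $U_i$, and \emph{partial}
    otherwise.
  \item A \emph{move} of $\U$ is a pair $(x,y)$ such that $\{x,y\}$ is a cherry
    of $\U$ and $y$ is intact.
    The move is \emph{free} if $\{x,y\}$ is a cherry of every tree containing
    $x$, that is, if no tree contains $x$ afterwards.
    Otherwise, it is \emph{paid}.
  \item A \emph{solution} of $\U$ is a sequence of successive moves, starting
    from $\U$, that leaves no cherry.
    Equivalently, it reduces every tree to a single leaf.
\end{itemize}
Free moves are the trivial cherries picked greedily in~\cite{IJJMZ}.
In this language, Theorem~\ref{thm:LS} reads as follows.

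\begin{prop}
  \label{prop:moves}
  Appending a suitable pair $(z,-)$ to a solution $P$ of $\T$ gives a
  tree-child sequence for $\T$ whose weight is the number of paid moves in $P$.
  If $P$ is a shortest solution, this weight is $\htc(\T)$.
\end{prop}

\begin{proof}
  Suppose we start from $\T$ and pick pairs that each change at least one tree.
  At any time, the taxa that are not intact are exactly the first elements of
  the pairs picked so far.
  Hence all these pairs are moves if and only if \eqref{eq:tc} holds.

  A solution $P$ reduces all trees to the same leaf $z$, because the second
  element of its last move stays intact (if $P$ is empty, then $n = 1$).
  So $P \circ \langle (z,-) \rangle$ is a tree-child sequence for $\T$.
  There is exactly one free move for each taxon other than $z$, so the weight
  $|P| - (n-1)$ counts the paid moves.
  Conversely, a tree-child sequence for $\T$ becomes a solution when we omit
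  $(z,-)$ and all pairs that change no tree.
  Thus, shortest solutions give sequences of minimum weight, and
  Theorem~\ref{thm:LS} applies.
\end{proof}

\section{Finding a Shortest Solution}
\label{sec:algorithm}

Algorithm~\ref{alg:search} is the search of~\cite{IJJMZ}, stated in terms of
moves.
We call $\Search(\langle\rangle)$ and keep a shortest one among the solutions
it reports.
If it reports none, we answer that $\htc(\T) > k$.

\begin{algorithm}[ht]
  \caption{$\Search(P)$}
  \label{alg:search}
  \KwIn{A sequence $P$ of successive moves starting from $\T$}
  \While{$\T/P$ has a free move $(x,y)$}{
    $P \gets P \circ \langle (x,y) \rangle$\;
  }
  \uIf{$\T/P$ has no cherry}{
    report $P$\;
  }
  \ElseIf{$P$ has fewer than $k$ paid moves and $\T/P$ has at most $4k$
    cherries}{
    \ForEach{move $(x,y)$ of $\T/P$}{
      $\Search(P \circ \langle (x,y) \rangle)$\;
    }
  }
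\end{algorithm}

\begin{thm}
  \label{thm:main}
  Let $\T$ be a collection of $t$ binary $X$-trees, where $|X| = n$.
  In $O((8k)^k nt + nt \lg nt)$ time, one can decide whether $\htc(\T) \le k$
  and, if so, find a tree-child cherry picking sequence for $\T$ of weight
  $\htc(\T)$.
\end{thm}

For $t \ge 2$, this is within the bound $O((8k)^k nt \lg t + nt \lg nt)$
of~\cite[Theorem~3]{IJJMZ}.
For $t = 1$, every move is free, so the algorithm does not recurse and meets
that bound as well.

Linz and Semple~\cite{LS19} turn a tree-child sequence $S$ for $\T$ into a
tree-child network that displays $\T$ and has reticulation number at most
$w(S)$.
Their construction does a constant amount of work per pair, so we also
recover~\cite[Corollary~4]{IJJMZ}.

\begin{cor}
  If $\htc(\T) \le k$, then an optimal tree-child network displaying $\T$ can
  be found within the time bound of Theorem~\ref{thm:main}.
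\end{cor}

Section~\ref{sec:free} justifies the while-loop, Section~\ref{sec:count}
justifies the threshold $4k$, and Section~\ref{sec:proof} combines the two.

\subsection{Making Free Moves}
\label{sec:free}

\begin{lem}
  \label{lem:free}
  Let $Q$ be a solution of a state $\U$, and let $(x,y)$ be a free move of
  $\U$.
  Then $\U' = \U/\langle (x,y) \rangle$ has a solution shorter than $Q$.
\end{lem}

\begin{proof}
  We first arrange that $x$ occurs in $Q$ exactly once, in the pair $(x,y)$.
  By Observation~\ref{obs:local}, $\{x,y\}$ remains a cherry of every tree
  containing $x$ until $(x,y)$ or $(y,x)$ is picked.
  So $Q$ contains such a move, and no move before the first one involves $x$.
  If the first one is $(y,x)$, then $x$ is intact, so $\{x,y\}$ is a common
  cherry of $\U$.
  In this case, exchanging the labels $x$ and $y$ does not change $\U$, and we
  may exchange them throughout $Q$.
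  Hence we can assume that the first move involving $x$ is $(x,y)$.
  It leaves no copy of $x$, so it is also the last.

  Now pick the pairs of $Q$ one by one in both $\U$ and $\U'$, and denote the
  current states by $\V$ and $\V'$, respectively.
  We claim that, at all times,
  \begin{enumerate}[label=(\roman*),noitemsep]
    \item each tree $V_i'$ is a restriction of $V_i$, and
    \item each taxon other than $x$ that is intact in $\V$ is intact in $\V'$.
  \end{enumerate}
  Both statements hold initially.
  The pair $(x,y)$ preserves them because no tree of $\V'$ contains $x$.
  Any other pair $(a,b)$ of $Q$ is a move of $\V$ with $b \ne x$, so $b$ is
  intact in $\V'$, by~(ii).
  If this pair deletes $a$ from $V_i$, and $V_i'$ contains $a$, then the cherry
  $\{a,b\}$ of $V_i$ is a cherry of its restriction $V_i'$, and $a$ is deleted
  there too.
  This preserves~(i).
  Statement~(ii) is preserved because only $a$ is deleted, and afterwards $a$
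  is not intact in $\V$.

  By~(i), every tree of $\V'$ ends as a single leaf.
  Every pair that changed $\V'$ was a move of $\V'$, since its second element
  was intact.
  These pairs form a solution of $\U'$, and $(x,y)$ is not among them.
\end{proof}

\subsection{Bounding the Number of Partial Cherries}
\label{sec:count}

\begin{lem}
  \label{lem:count}
  If $P \circ Q$ is a solution of $\T$ with at most $k$ paid moves, then $\T/P$
  has at most $4k$ partial cherries.
\end{lem}

\begin{proof}
  At most $2k$ moves of $P \circ Q$ pick a partial cherry.
  Indeed, if a free move $(x,y)$ picks a partial cherry, then $x$ is already
  missing from some tree, so an earlier paid move had first element $x$.
  Different free moves have different first elements, so there are at most $k$
  such free moves, in addition to at most $k$ paid moves.

  Next, consider how a move $(x,y)$ can reduce the number of partial cherries.
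  By Observation~\ref{obs:local}, the only cherry that disappears is $\{x,y\}$,
  and any cherry that becomes common contains $y$.
  At most one common cherry contains $y$, so the number of partial cherries
  drops by at most two.
  If $\{x,y\}$ is common, the number does not drop at all, because then no
  partial cherry contains $y$ before the move.
  Since $Q$ brings this number down to zero, it is at most $2 \cdot 2k$ in
  $\T/P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:moves} and the next
two propositions.

\begin{prop}
  \label{prop:correct}
  If $\htc(\T) \le k$, then $\Search(\langle\rangle)$ reports a shortest
  solution of $\T$.
  Otherwise, it reports nothing.
\end{prop}

\begin{proof}
  Every reported sequence is a solution with at most $k$ paid moves.
  By Proposition~\ref{prop:moves}, there is none if $\htc(\T) > k$.

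  Assume that $\htc(\T) \le k$, so every shortest solution has at most $k$ paid
  moves.
  Call $P$ \emph{good} if it is a prefix of a shortest solution, and consider
  an invocation with a good argument $P$.
  By Lemma~\ref{lem:free}, $P$ stays good during the while-loop.
  After the loop, let $P \circ Q$ be a shortest solution.
  If $Q$ is empty, then $P$ is reported.
  Otherwise, the first move of $Q$ is paid, as no free move is left, so $P$ has
  fewer than $k$ paid moves.
  Moreover, every cherry of $\T/P$ is partial, because a common cherry would
  give a free move.
  By Lemma~\ref{lem:count}, $\T/P$ has at most $4k$ cherries.
  The invocation therefore branches, and the branch for the first move of $Q$
  has a longer good argument.
  Since $\langle\rangle$ is good and good sequences have bounded length, a
  shortest solution is eventually reported.
\end{proof}

\begin{prop}
  \label{prop:time}
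  The algorithm can be implemented to run in $O((8k)^k nt + nt \lg nt)$ time.
\end{prop}

\begin{proof}
  Each recursive call adds a paid move, so the recursion has depth at most $k$.
  Each cherry gives at most two moves, so an invocation has at most $8k$
  children.
  Hence there are at most $\sum_{d=0}^{k} (8k)^d \le 2(8k)^k$ invocations.
  We begin by sorting the leaf labels and renaming the taxa $1, \dots, n$, in
  $O(nt \lg nt)$ time.
  It remains to implement one invocation in $O(nt)$ time.

  Each invocation makes its own copy of $P$, of $\T/P$, and of a table that
  locates each taxon in each tree.
  These have size $O(nt)$, since every move deletes at least one leaf.
  With this table, a move takes $O(t)$ time.
  Marking the intact taxa takes $O(nt)$ time, and so does listing the distinct
  cherries after the while-loop, by radix sorting at most $nt$ pairs of taxa.

  To find free moves, we build for each remaining taxon $z$ an array with one
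  entry per tree containing $z$.
  The entry is the sibling of $z$ if $z$ lies in a cherry of that tree, and a
  blank otherwise.
  We also store the number of adjacent positions whose entries differ.
  Then $z$ is the first element of a free move exactly if this counter is zero
  and the first entry is an intact taxon.
  This test takes constant time, and we keep the taxa that pass it in a doubly
  linked list.
  Setting all this up takes $O(nt)$ time.

  A free move $(x,y)$ discards $x$ and its array, and does not change which
  trees contain any other taxon.
  In each tree, it alters at most two further entries, those of $y$ and of its
  new sibling.
  For each altered entry, we update the counter and repeat the test in constant
  time.
  So each of the at most $n-1$ iterations of the while-loop takes $O(t)$ time.
\end{proof}

\begin{rem}
  The same proofs give a smaller base.
  If $P$ has $d$ paid moves in Lemma~\ref{lem:count}, then at most $2k - d$
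  moves of $Q$ pick a partial cherry.
  The threshold at recursion depth $d$ can thus be lowered to $4k - 2d$.
  By Stirling's formula, the number of invocations is then at most
  \[
    2 \prod_{d=0}^{k-1} (8k - 4d) = 2 \cdot 4^k \, \frac{(2k)!}{k!}
    = O\bigl((16k/e)^k\bigr),
  \]
  so $(8k)^k$ can be replaced by $(5.89k)^k$ in Theorem~\ref{thm:main}.
\end{rem}

\section{Conclusion}
\label{sec:conclusion}

Once Theorem~\ref{thm:LS} has translated the problem into one about sequences,
the algorithm of van Iersel et al.\ can be analyzed without returning to
networks.
Its branching number is bounded because a pick destroys only one cherry and
can make only one other cherry common.

The constant in Lemma~\ref{lem:count} cannot be reduced.
The trees $(((z,a),b),(c,d))$ and $((a,b),((z,c),d))$ have four partial
cherries, and their solution $\langle (z,a), (z,c), (a,b), (c,d), (b,d)
\rangle$ has one paid move.
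Our argument also does not answer the two questions raised in~\cite{IJJMZ}.
One is whether $c^k \cdot \mathrm{poly}(n,t)$ time suffices for some constant
$c$, as it does for temporal networks~\cite{BIJK22}.
The other concerns multifurcating trees, for which
Observation~\ref{obs:local} fails because a leaf can lie in many cherries of
the same tree.

\end{document}
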